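\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{A residue proof of quasimodularity for $q$-series associated to root lattices}
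\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F11, 11F50; Secondary 11M32, 17B22}
\keywords{Quasi-Jacobi forms, lattice sums, hyperplane arrangements,
Kronecker's function, residues}

\begin{document}

\begin{abstract}
Milas and van Ittersum proved that the lattice sums attached to their sets of
level one and pairs of level two are polar quasi-Jacobi forms. We give a short
proof of both theorems, with the same weight bounds and the same groups. The sum
over one coordinate is evaluated by the residue theorem against Kronecker's
function, and Cauchy's estimate shows that what remains is a sum of the same kind.

The argument does not depend on the level. After a change of coordinates it
applies to every integral hyperplane arrangement, and it gives the conjectured
quasimodularity of the multiple $q$-zeta functions of all simple Lie algebras.
\end{abstract}
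\maketitle

\section{Introduction}

The Witten zeta function of a simple Lie algebra $\mathfrak g$ takes values in
$\Q[\pi^2]$ at positive even integers~\cite{Wi,Za94}. Its $q$-analogues occur in
the characters of class-$\mathcal S$ vertex algebras~\cite{Mi}, and for them
quasimodular forms are expected to take the place of powers of~$\pi$. In the
notation of~\cite{MvI}, the series in question are
\begin{equation}\label{eq:FW}
F^W_{\mathfrak g,\ell,\mathbf k}(q):=\sum_{w\in W}\sum_{\lambda\in P_+}
\prod_{\alpha\in\Delta_+}
\left(\frac{(\lambda+\rho,\alpha)}{(\rho,\alpha)}\right)^{\!\ell}
\left(\frac{q^{(\lambda+\rho,\alpha)/2}}{1-q^{(\lambda+\rho,\alpha)}}\right)^{\!k_{w\alpha}},
\end{equation}
where $\ell\geq0$ and $k_\alpha=k_{-\alpha}\geq1$ are integers. Milas and van
Ittersum~\cite{MvI} derive quasimodularity in the classical types from two
theorems on lattice sums. Our purpose is to give a simpler proof of those theorems.

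Write $e(t):=e^{2\pi it}$, $q^a:=e(a\tau)$, $\zeta_j:=e(z_j)$ and
$\xi(t):=\frac{1+e(t)}{1-e(t)}=i\cot\pi t$. For finite sets
$U\subseteq S\subset\Z^n\setminus\{\bm0\}$ let
$R_{S,U}:=\C[X_{\bm v}:\bm v\in S][X_{\bm u}^{-1}:\bm u\in U]$.
For $p\in R_{S,U}$, denote by $\|p\|$ the largest value of $\sum|e_{\bm v}|$ among
the monomials $\prod X_{\bm v}^{e_{\bm v}}$ of~$p$. One calls $p$
\emph{admissible} if, for each $\bm y\in\R^n\setminus\{\bm0\}$, it becomes the zero
Laurent polynomial once $\sgn(\bm v\cdot\bm y)$ is substituted for every
$X_{\bm v}$ with $\bm v\cdot\bm y\neq0$. For $\bm s\in\Q^n$ put
\[
f_p(\bm x):=p\bigl((\xi(\bm v\cdot\bm x))_{\bm v\in S}\bigr),\qquad
\Psi^{(\bm s)}_{S,p}(\bm z;\tau):=
\sum_{\substack{\bm m\in\Z^n+\bm s\\ \bm v\cdot\bm m\neq0\ (\bm v\in S)}}
e(\bm m\cdot\bm z)\,f_p(\bm m\tau).
\]
The following are Theorems~1.1 and~1.2 of~\cite{MvI}. The remaining terminology
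is recalled in Definitions~\ref{def:qj} and~\ref{def:levels}.

\begin{thm}\label{thm:one}
Suppose that $S$ is of level one and that $p\in\C[X_{\bm v}:\bm v\in S]$ is
admissible. For some $c_S>0$ depending only on~$S$, the series
$\Psi^{(\bm0)}_{S,p}$ converges absolutely and locally uniformly in the region
\begin{equation}\label{eq:region}
|q|^{c_S}<|\zeta_j|<|q|^{-c_S}\qquad(1\leq j\leq n).
\end{equation}
It is the Fourier expansion of a polar quasi-Jacobi form of level one, index~$0$
and mixed weight at most $\deg p$, which is holomorphic in this region.
\end{thm}

\begin{thm}\label{thm:two}
Suppose that $(S,U)$ is of level two, that $\bm s\in\frac12\Z^n$, and that
$p\in R_{S,U}$ is admissible. Then $\Psi^{(\bm s)}_{S,p}$ converges absolutely and
locally uniformly in a region~\eqref{eq:region}. It is the Fourier expansion of a
polar quasi-Jacobi form of level two, index~$0$ and mixed weight at most~$\|p\|$,
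which is holomorphic in this region. For $\bm s=\bm0$ the form is on~$\Gamma_0(2)$.
\end{thm}

The proof in~\cite{MvI} removes one coordinate at a time. It rewrites $p$ by
three-term identities, checks that admissibility survives, and handles the
excluded hyperplanes by inclusion--exclusion. It then regularizes the divergent
one-variable sums with formal delta functions, in a recursively defined chamber.
Level two takes a second pass, with further identities and further one-variable forms.

We keep the induction on the rank but need none of these steps. We forget that
$f_p$ comes from a polynomial and retain only that it is periodic and satisfies
\[
f_p(\bm x)=O\bigl(\delta(\bm x)^{-\|p\|}\,e^{-2\pi\epsilon|\Im\bm x|}\bigr),
\]
where $\delta$ measures the distance to the poles. The residue theorem expresses
the sum over the last coordinate through the Laurent coefficients of $f_p$ along
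its poles. The excluded lattice points need no separate treatment, since they lie
on these poles. By Cauchy's estimate the Laurent coefficients satisfy an
inequality of the same shape in one variable fewer, and the drop in the exponent
gives the weight bound. Both theorems are proved at once.

As the level plays no part in this argument, a little more work removes the
hypothesis on~$S$.

\begin{thm}\label{thm:all}
Let $S\subset\Z^n\setminus\{\bm0\}$ be any finite set and let $\bm s\in\Q^n$.
There is an $N\geq1$ such that, for every admissible $p\in R_{S,S}$, the series
$\Psi^{(\bm s)}_{S,p}$ converges absolutely and locally uniformly in a
region~\eqref{eq:region} to a polar quasi-Jacobi form of level~$N$, index~$0$ and
mixed weight at most~$\|p\|$.
\end{thm}

This establishes a precise form of the principle attributed to Zagier in the
introduction of~\cite{MvI}. It also shows that \eqref{eq:FW} is quasimodular for
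every $\mathfrak g$ when all $k_\alpha\equiv\ell\pmod2$ (Corollary~\ref{cor:Lie}).
The exceptional types, and odd exponents in types $B$, $C$ and~$D$, were left open
in~\cite{MvI}. We do not determine the smallest~$N$.

Summation by residues is classical. For hyperplane arrangements it was developed
by Szenes, who gave iterated residue formulas for Witten's sums~\cite{Sz98} (see
also~\cite{BV}) and for finite trigonometric sums~\cite{Sz03}. His work is the
model for ours. Proposition~\ref{prop:reduction} is a $q$-analogue
of~\cite[Lemma~2.1]{Sz98}, with Kronecker's function in place of $1/(1-e^x)$.
Definition~\ref{def:fibred} is a version in coordinates of the fibre-type
condition of Falk and Randell~\cite{FR}, studied for toric arrangements by Bibby
and Delucchi~\cite{BD}. Residues and twisted Eisenstein series are used to
evaluate Schur indices in~\cite{PP}. A different route to quasimodularity goes
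through constant terms of quasi-elliptic functions~\cite{GM,OP,Mi,Mo}. Besides the
definitions and the induction on the rank, we take from~\cite{MvI} the compactness
argument in Lemma~\ref{lem:admissible} and the symmetrization in
Corollary~\ref{cor:Lie}, both with proofs. The only outside input to the three
theorems is the list of classical properties of Kronecker's function in
Section~\ref{sec:kronecker}.

Section~\ref{sec:prelim} introduces the one-variable forms that we need, and
Section~\ref{sec:main} proves Theorems~\ref{thm:one} and~\ref{thm:two}.
Section~\ref{sec:higher}, on which that proof does not depend, contains
Theorem~\ref{thm:all} and its consequences. The appendix works out the case~$A_2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-Jacobi forms}
All forms in this paper have index~$0$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we
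abbreviate $J:=c\tau+d$. For a vector $\bm y$ we write $|\bm y|:=\sum_j|y_j|$.

\begin{defn}\label{def:qj}
A meromorphic function $\phi$ on $\C^n\times\H$ is \emph{polar} if the following
two conditions hold. First, its poles lie on finitely many sets
$\bm u\cdot\bm z\in r\tau+t+\Z\tau+\Z$, with $\bm u\in\Z^n\setminus\{\bm0\}$ and
$r,t\in\Q$. Second, for $\bm\lambda,\bm\mu\in\R^n$ with $\bm\lambda\tau+\bm\mu$
outside these sets, the function $\tau\mapsto\phi(\bm\lambda\tau+\bm\mu;\tau)$ is
holomorphic on~$\H$, and its value at $\gamma(x+iy)$ is $O(e^{Cy})$ as
$y\to\infty$, for all $C>0$, $x\in\R$ and $\gamma\in\SL_2(\Z)$.

It is a \emph{polar quasi-Jacobi form} of weight~$k$ on~$\Gamma$ with
character~$\psi$ if there are finitely many polar functions $\phi_{l,\bm j}$, with
$\phi_{0,\bm0}=\phi$, such that
\begin{align*}
\phi(\bm z/J;\gamma\tau)&=J^k\sum_{l,\bm j}\phi_{l,\bm j}(\bm z;\tau)\,
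(c/J)^l\,(c\bm z/J)^{\bm j}&&(\gamma\in\Gamma),\\
\phi(\bm z+\bm\lambda\tau+\bm\mu;\tau)&=\psi(\bm\lambda,\bm\mu)
\sum_{\bm j}\phi_{0,\bm j}(\bm z;\tau)\,(-\bm\lambda)^{\bm j}
&&(\bm\lambda,\bm\mu\in\Z^n).
\end{align*}
A form of \emph{level~$N$} and \emph{mixed weight at most~$h$} is a finite sum of
such forms on $\Gamma(N)$, each with $k\leq h$ and $\psi^N=1$.
\end{defn}

For $N=1,2$ this is the index~$0$ case of~\cite[Definitions~2.2--2.4]{MvI}. The
conditions are preserved by products, under which weights add and characters
multiply. They are also preserved when a form $\phi(z)$ in one variable is
replaced by $\phi(\bm u\cdot\bm z)$ with $\bm u\in\Z^n\setminus\{\bm0\}$.

\subsection{Kronecker's function}\label{sec:kronecker}
Let $\vartheta$ be the odd Jacobi theta function, and let
\[
F(z,w)=F(z,w;\tau):=\frac{\vartheta'(0)\,\vartheta(z+w)}{\vartheta(z)\,\vartheta(w)}.
\]
We use the following facts~\cite[Section~3]{Za91}. The function $F$ is symmetric
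in $z$ and~$w$. Its poles are simple and lie along $z\in\Z\tau+\Z$ and
$w\in\Z\tau+\Z$, and its residue at $w=0$ is~$1$. For $\lambda,\mu\in\Z$ and
$\gamma\in\SL_2(\Z)$,
\begin{equation}\label{eq:Flaws}
F(z,w+\lambda\tau+\mu)=e(-\lambda z)F(z,w),\qquad
F(z/J,w/J;\gamma\tau)=J\,e(czw/J)\,F(z,w;\tau).
\end{equation}
For $|\Im z|,|\Im w|<\Im\tau$,
\begin{equation}\label{eq:Fseries}
F(z,w)=\pi\cot\pi z+\pi\cot\pi w
-2\pi i\sum_{m_1,m_2\geq1}\bigl(e(m_1z+m_2w)-e(-m_1z-m_2w)\bigr)q^{m_1m_2}.
\end{equation}

For $\sigma,\beta\in\Q$ we define the twisted Eisenstein series
$g_k^{\sigma,\beta}$ by expanding at $w=0$:
\[
F_{\sigma,\beta}(z,w):=e(\sigma z)\,F(z,w+\sigma\tau+\beta)
=\sum_{k\geq0}g_k^{\sigma,\beta}(z;\tau)\,w^{k-1}.
\]
By~\eqref{eq:Flaws} they depend only on $(\sigma,\beta)$ modulo~$\Z^2$. They are
holomorphic for $z\notin\Z\tau+\Z$.

\begin{lem}\label{lem:g}
The function $g_k^{\sigma,\beta}$ is a polar quasi-Jacobi form of weight~$k$, with
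character $e(\sigma\mu-\beta\lambda)$, on the stabilizer of
$(\sigma,\beta)\bmod\Z^2$ in $\SL_2(\Z)$.
\end{lem}

\begin{proof}
Let $(\sigma',\beta'):=(\sigma,\beta)\gamma$. Then
$\sigma\gamma\tau+\beta=(\sigma'\tau+\beta')/J$ and
$\sigma+c(\sigma'\tau+\beta')=\sigma'J$, so \eqref{eq:Flaws} gives
\begin{equation}\label{eq:twistlaws}
\begin{aligned}
F_{\sigma,\beta}(z/J,w/J;\gamma\tau)&=J\,e(czw/J)\,F_{\sigma',\beta'}(z,w;\tau),\\
F_{\sigma,\beta}(z+\lambda\tau+\mu,w)&=e(\sigma\mu-\beta\lambda)\,e(-\lambda w)\,
F_{\sigma,\beta}(z,w).
\end{aligned}
\end{equation}
The coefficients of $w^{k-1}$ are the two required laws, with
$\phi_{0,j}=\frac{(2\pi i)^j}{j!}g_{k-j}^{\sigma,\beta}$ for $0\leq j\leq k$ and
all other $\phi_{l,j}$ zero.

For the growth condition, \eqref{eq:twistlaws} moves any cusp to $i\infty$ at the
cost of factors polynomial in~$\tau$. It also lets us take $z=\lambda\tau+\mu$ with
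$0\leq\lambda<1$ and $(\lambda,\mu)\notin\Z^2$. Take $0\leq\sigma<1$,
$\beta\in\frac1N\Z$ and $|w|=\frac1{2N}$, and expand $F_{\sigma,\beta}$
by~\eqref{eq:Fseries}. As $\Im\tau\to\infty$, the cotangents and $e(\sigma z)$ stay
bounded. The other terms are
$O\bigl(C^{m_1+m_2}|q|^{(m_1\pm\sigma)(m_2\pm\lambda)}\bigr)$ for a constant~$C$,
and the exponent of $|q|$ is at least $(1-\sigma)(1-\lambda)m_1m_2$. Hence
$F_{\sigma,\beta}$ stays bounded on $|w|=\frac1{2N}$, and by Cauchy's formula each
$g_k^{\sigma,\beta}$ stays bounded.
\end{proof}

Let $\cG_{N,h}$ be the $\C$-span of the finite products
\begin{equation}\label{eq:products}
\prod_j g_{k_j}^{\sigma_j,\beta_j}(\bm u_j\cdot\bm z;\tau),\qquad
\bm u_j\in\Z^n\setminus\{\bm0\},\quad \sigma_j,\beta_j\in\tfrac1N\Z,\quad
\sum_jk_j\leq h.
\end{equation}
By Lemma~\ref{lem:g}, its elements are polar quasi-Jacobi forms of level~$N$ and
mixed weight at most~$h$. If $N=2$ and all $\sigma_j$ vanish,
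then \eqref{eq:products} is a form on $\Gamma_0(2)$, because this group fixes
$(0,\frac12)$ modulo~$\Z^2$.

\section{Levels one and two}\label{sec:main}

\subsection{Fibred sets}
For $\bm v\neq\bm0$, let $\iota(\bm v)$ be the position of its last non-zero entry
and $\kappa(\bm v)$ the value of that entry. The vectors of $S$ with
$\iota(\bm v)=j$ form its \emph{$j$-th layer}. Put
$S^*:=S\cup(-S)\cup\{\bm0\}$.

\begin{defn}[{\cite[Definition~4.1 and the remarks after it]{MvI}}]\label{def:levels}
A pair $U\subseteq S\subset\Z^n$ is of \emph{level two} if $S$ spans~$\R^n$,
$\kappa=1$ on~$S$, and any $\bm v,\tilde{\bm v}$ in one layer of~$S$ satisfy
$\tilde{\bm v}-\bm v\in S^*\cup2U^*$, with $\tilde{\bm v}-\bm v\in U^*$ when
$\bm v\in U$. The set $S$ is of \emph{level one} if $(S,\emptyset)$ is of level two.
\end{defn}

Such a set is finite, by induction on the layers. From now on each $\bm v\in S$
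carries a positive integer $r_{\bm v}$, its \emph{order}, and $N$ is a common
multiple of the orders. We allow poles along the hyperplanes
$\bm v\cdot\bm x\in r_{\bm v}^{-1}\Z$. A pair $(S,U)$ is given the orders
\begin{equation}\label{eq:orders}
r_{\bm v}=2\quad(\bm v\in U),\qquad r_{\bm v}=1\quad(\bm v\in S\setminus U).
\end{equation}

\begin{defn}\label{def:fibred}
A finite set $S\subset\Z^n$ with orders is \emph{fibred} if $\kappa=1$ on~$S$ and
any distinct $\bm v,\tilde{\bm v}$ in one layer satisfy
\[
\tilde{\bm v}-\bm v=a\bm u\qquad\text{with }\bm u\in S,\ a\in\Z\text{ and }
a\lcm(r_{\bm v},r_{\tilde{\bm v}})\mid r_{\bm u}.
\]
\end{defn}

Here $\bm u$ necessarily lies in a lower layer. A pair of level two is fibred.
Indeed, if $\bm v$ or $\tilde{\bm v}$ lies in~$U$, then $a=\pm1$ and
$r_{\bm u}=2$. Otherwise $r_{\bm v}=r_{\tilde{\bm v}}=1$, and either $a=\pm1$, or
$a=\pm2$ and $r_{\bm u}=2$. This is all that we use of
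Definition~\ref{def:levels}.

\subsection{Admissible polynomials}
For any finite $S\subset\Z^n\setminus\{\bm0\}$ with orders, put
\[
\delta_S(\bm x):=\min\Bigl(\tfrac1N,\ \min_{\bm v\in S}
\dist\bigl(\bm v\cdot\bm x,\,r_{\bm v}^{-1}\Z\bigr)\Bigr)\qquad(\bm x\in\C^n).
\]
For an integer $h\geq0$, let $\cF_h(S)$ be the space of $\Z^n$-periodic
holomorphic functions $f$ on $\{\delta_S>0\}$ such that, for some $C,\epsilon>0$,
\begin{equation}\label{eq:bound}
|f(\bm x)|\leq C\,\delta_S(\bm x)^{-h}\,e^{-2\pi\epsilon|\Im\bm x|}.
\end{equation}
For $n=0$ this space is~$\C$. For $f\in\cF_h(S)$ and $\bm s\in\frac1N\Z^n$, define
\[
\Psi^{(\bm s)}_f(\bm z;\tau):=
\sum_{\substack{\bm m\in\Z^n+\bm s\\ \bm v\cdot\bm m\neq0\ (\bm v\in S)}}
e(\bm m\cdot\bm z)\,f(\bm m\tau).
\]
In this sum $|\bm v\cdot\bm m|\geq\frac1N$, so
$\delta_S(\bm m\tau)\geq\frac1N\min(1,\Im\tau)$. By~\eqref{eq:bound}, the sum
therefore converges absolutely and locally uniformly on
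\begin{equation}\label{eq:tube}
|\Im z_j|<\epsilon\Im\tau\qquad(1\leq j\leq n),
\end{equation}
which is the region~\eqref{eq:region} with $c_S=\epsilon$.

\begin{lem}\label{lem:admissible}
Let $U\subseteq S\subset\Z^n\setminus\{\bm0\}$ be finite, with the
orders~\eqref{eq:orders}. If $p\in R_{S,U}$ is admissible, then
$f_p\in\cF_{\|p\|}(S)$, with an $\epsilon$ that depends only on~$S$.
\end{lem}

\begin{proof}
The periodic functions $\xi$ and $1/\xi$ have simple poles, at $\Z$ and
$\Z+\frac12$ respectively, and
\[
\xi(t)^{\pm1}=\sgn(\Im t)+O\bigl(e^{-2\pi|\Im t|}\bigr)\qquad(|\Im t|\geq1).
\]
So every factor $\xi(\bm v\cdot\bm x)^{\pm1}$ in $f_p$ is $O(\delta_S^{-1})$, and
$f_p=O(\delta_S^{-\|p\|})$. This proves~\eqref{eq:bound} for bounded $\Im\bm x$.

Each $\bm y_0\in\R^n\setminus\{\bm0\}$ lies in an open cone on which, for some
$\epsilon>0$,
\[
\sgn(\bm v\cdot\bm y_0)\,\bm v\cdot\bm y\geq\epsilon|\bm y|
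\qquad\text{for all $\bm v\in S$ with $\bm v\cdot\bm y_0\neq0$.}
\]
Let $\Im\bm x$ be large and in this cone. For these~$\bm v$, replace
$\xi(\bm v\cdot\bm x)$ by $\sgn(\bm v\cdot\bm y_0)$. This changes each monomial by
$O(\delta_S^{-\|p\|}e^{-2\pi\epsilon|\Im\bm x|})$, and by admissibility it turns
$f_p(\bm x)$ into~$0$. Hence \eqref{eq:bound} holds on the cone. Finitely many
such cones cover the unit sphere, and we take the least of their~$\epsilon$.
\end{proof}

\subsection{The main theorem}
Let $S$ be fibred and $n\geq1$. We write $\bm x=(\bm x',x_n)$, and likewise for
other vectors. The layers below the $n$-th form a fibred set
$S'\subset\Z^{n-1}$. Let $T$ be the $n$-th layer, so that $\bm v=(\bm v',1)$ for
$\bm v\in T$.

\begin{lem}\label{lem:laurent}
Let $f\in\cF_h(S)$, $\bm v\in T$ and $\beta\in r_{\bm v}^{-1}\Z$. If
$\delta_{S'}(\bm x')>0$, then the point
\[
\bm x(w):=(\bm x',\,-\bm v'\cdot\bm x'-\beta-w)
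\]
lies, for $w=0$, on no hyperplane belonging to another vector of~$S$. For small
$w\neq0$,
\[
f(\bm x(w))=\sum_{k\leq h}f_{\bm v,\beta,k}(\bm x')\,w^{-k},
\]
and $f_{\bm v,\beta,k}\in\cF_{h-k}(S')$ for $0\leq k\leq h$.
\end{lem}

\begin{proof}
Put $\delta':=\delta_{S'}(\bm x')$ and let $|w|\leq\delta'/2$. Since
$|w|\leq\frac1{2N}$, the number $\bm v\cdot\bm x(w)=-\beta-w$ is at distance $|w|$
from $r_{\bm v}^{-1}\Z$. For another $\tilde{\bm v}\in T$, write
$\tilde{\bm v}-\bm v=a\bm u$ as in Definition~\ref{def:fibred}. Then
$\tilde{\bm v}\cdot\bm x(w)=a\,\bm u'\cdot\bm x'-\beta-w$ and
$\beta+r_{\tilde{\bm v}}^{-1}\Z\subseteq a\,r_{\bm u}^{-1}\Z$, whence
\[
\dist\bigl(\tilde{\bm v}\cdot\bm x(w),\,r_{\tilde{\bm v}}^{-1}\Z\bigr)
\geq|a|\,\delta'-|w|\geq\delta'/2.
\]
For the vectors of $S'$ the distance is at least~$\delta'$. This proves the first
assertion, and it shows that $\delta_S(\bm x(w))=|w|$. So for
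$0<\varrho\leq\delta'/2$ the Laurent coefficients are
\[
f_{\bm v,\beta,k}(\bm x')=\frac1{2\pi i}\oint_{|w|=\varrho}f(\bm x(w))\,w^{k-1}\,dw.
\]
They are holomorphic and $\Z^{n-1}$-periodic in~$\bm x'$, and \eqref{eq:bound} gives
\[
|f_{\bm v,\beta,k}(\bm x')|\leq C\varrho^{\,k-h}e^{-2\pi\epsilon|\Im\bm x'|}.
\]
For $k>h$ let $\varrho\to0$, and for $k\leq h$ take $\varrho=\delta'/2$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $f\in\cF_h(S)$ and $\bm s\in\frac1N\Z^n$. For real $\bm z$ with $z_n\notin\Z$,
\begin{equation}\label{eq:reduction}
\Psi_f^{(\bm s)}(\bm z)=-\sum_{\bm v\in T}\ \sum_{\beta\in r_{\bm v}^{-1}\Z/\Z}\
\sum_{k=0}^h g_k^{\bm v\cdot\bm s,\,\beta}(z_n)\;
\Psi^{(\bm s')}_{f_{\bm v,\beta,k}}(\bm z'-z_n\bm v').
\end{equation}
\end{prop}

\begin{proof}
Fix $\bm m'\in\Z^{n-1}+\bm s'$ that is orthogonal to no vector of~$S'$, and consider
\[
I(t):=f(\bm m'\tau,-t)\,F_{s_n,0}(z_n,t)\qquad(t\in\C/\Z).
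\]
The first factor tends to $0$ as $|\Im t|\to\infty$, by~\eqref{eq:bound}. Since
$z_n$ is real, the absolute value of the second factor is invariant under
$t\mapsto t+\tau$. That factor is therefore uniformly bounded on the circles
$\Im t\in(\Z+\frac12-s_n)\Im\tau$. Integrating over two such circles that move to
$\pm i\infty$, we find that the residues of $I$ add up to~$0$. There are two kinds
of poles.

\emph{Poles of the first factor.} These are among the points
$t=\bm v'\cdot\bm m'\tau+\beta$ with $\bm v\in T$ and
$\beta\in r_{\bm v}^{-1}\Z/\Z$, which are distinct by Lemma~\ref{lem:laurent}. As
$s_n+\bm v'\cdot\bm m'\equiv\bm v\cdot\bm s\pmod1$, we have
\[
F_{s_n,0}(z_n,\bm v'\cdot\bm m'\tau+\beta+w)
=e(-z_n\bm v'\cdot\bm m')\,F_{\bm v\cdot\bm s,\,\beta}(z_n,w).
\]
So the residue of $I$ at such a point is
\[
e(-z_n\bm v'\cdot\bm m')\sum_{k=0}^h
g_k^{\bm v\cdot\bm s,\,\beta}(z_n)\,f_{\bm v,\beta,k}(\bm m'\tau).
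\]

\emph{The other poles.} The second factor has simple poles at $t=-m_n\tau$ for
$m_n\in\Z+s_n$, with residue $e(m_nz_n)$ by~\eqref{eq:Flaws}. Put
$\bm m=(\bm m',m_n)$. The point $-m_n\tau$ has already been counted exactly when
$\bm v\cdot\bm m=0$ for some $\bm v\in T$. Otherwise the residue of $I$ there is
$e(m_nz_n)f(\bm m\tau)$.

Multiply the resulting identity by $e(\bm m'\cdot\bm z')$ and sum over~$\bm m'$.
All series converge absolutely by Lemma~\ref{lem:laurent} and~\eqref{eq:tube}, and
we obtain~\eqref{eq:reduction}.
\end{proof}

\begin{thm}\label{thm:fibred}
Let $S$ be fibred, with orders dividing~$N$. If $f\in\cF_h(S)$ and
$\bm s\in\frac1N\Z^n$, then $\Psi_f^{(\bm s)}$ agrees on the
region~\eqref{eq:tube} with an element of $\cG_{N,h}$. If $\bm s=\bm0$, only
products~\eqref{eq:products} with all $\sigma_j=0$ occur.
\end{thm}

\begin{proof}
For $n=0$ the sum is the constant~$f$. For $n\geq1$, the last factor
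in~\eqref{eq:reduction} is given by an element of $\cG_{N,h-k}$, by
Lemma~\ref{lem:laurent} and induction. The substitution
$\bm z'\mapsto\bm z'-z_n\bm v'$ turns non-zero integral linear forms into non-zero
integral linear forms. So the right side of~\eqref{eq:reduction} is an element
$\phi$ of $\cG_{N,h}$, in which every $\sigma_j$ vanishes if $\bm s=\bm0$. For
each~$\tau$, the functions $\phi$ and $\Psi_f^{(\bm s)}$ agree on a dense open
subset of~$\R^n$. By the identity theorem they agree on the convex
set~\eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
With the orders~\eqref{eq:orders} the set $S$ is fibred, and
$f_p\in\cF_{\|p\|}(S)$ by Lemma~\ref{lem:admissible}. Apply
Theorem~\ref{thm:fibred} to $f_p$, with $N=1$ and $N=2$ respectively. The resulting
form is holomorphic on~\eqref{eq:region} because the series is. Its level and
weight, and the group $\Gamma_0(2)$ for $\bm s=\bm0$, were determined
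after~\eqref{eq:products}.
\end{proof}

\begin{rem}
Iterating~\eqref{eq:reduction} gives a closed formula of the kind found
in~\cite{Sz98}:
\[
\Psi_f^{(\bm s)}(\bm z)=(-1)^n\sum_{\bm v_1,\dots,\bm v_n}\ \sum_{\beta_1,\dots,\beta_n}
\Res_{w_1=0}\cdots\Res_{w_n=0}\ f(\bm x)\prod_{j=1}^n
F_{\bm v_j\cdot\bm s,\,\beta_j}(\bm u_j\cdot\bm z,w_j).
\]
Here $\bm v_j$ runs over the $j$-th layer and $\beta_j$ over
$r_{\bm v_j}^{-1}\Z/\Z$. The basis $(\bm u_j)$ is dual to $(\bm v_j)$, and $\bm x$
is determined by $\bm v_j\cdot\bm x=-\beta_j-w_j$.
\end{rem}

\section{Higher level}\label{sec:higher}

\subsection{Arbitrary sets}
Any arrangement becomes fibred after adding hyperplanes and rescaling the
coordinates. The added hyperplanes contribute sums of lower rank.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $h=\|p\|$. Convergence follows from Lemma~\ref{lem:admissible}. We show by
induction on~$n$ that the sum lies in $\cG_{N,h}$ for some $N$ depending only on
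$S$ and~$\bm s$. By the identity theorem it is enough to consider generic
real~$\bm z$. We allow $S$ to be a family with repetitions, which does not affect
Lemma~\ref{lem:admissible}. The case $n=0$ is trivial.

Start with the vectors $\bm v/\kappa(\bm v)$ for $\bm v\in S$. For $j=n,\dots,2$ in
turn, adjoin $(\tilde{\bm u}-\bm u)/\kappa(\tilde{\bm u}-\bm u)$ for all distinct
$\bm u,\tilde{\bm u}$ in the $j$-th layer of the set built so far. Each step adds
vectors only to lower layers. The result is a finite set $V\subset\Q^n$. Let $M$ be
a common denominator of its entries, and put
\[
D:=\operatorname{diag}(M^{n-1},\dots,M,1),\qquad
\widehat V:=\{M^{\iota(\bm u)-n}D\bm u:\bm u\in V\}.
\]
Then $\widehat V\subset\Z^n$ and $\kappa=1$ on~$\widehat V$. Consider the vectors
$D\bm v$ for $\bm v\in S$, and the non-zero differences within a layer
of~$\widehat V$. Each is integral and proportional to an element of~$\widehat V$,
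so it is an integer multiple of that element. Choose $L\geq2$ divisible by twice
each of these multipliers. With the orders $r_{\bm u}:=L^{n+1-\iota(\bm u)}$, the
set $\widehat V$ is fibred.

If $D\bm v=a\bm u$, then $2a\mid r_{\bm u}$, and so
$\dist(\bm v\cdot D\bm x,\frac12\Z)\geq\dist(\bm u\cdot\bm x,r_{\bm u}^{-1}\Z)$.
Lemma~\ref{lem:admissible} thus shows that $f(\bm x):=f_p(D\bm x)$ lies in
$\cF_h(\widehat V)$. Now consider the terms of $\Psi^{(\bm s)}_{S,p}$ with
$\bm u\cdot\bm m\neq0$ for all $\bm u\in V$, and substitute
$\bm m=D\widehat{\bm m}$. As $D^{-1}(\Z^n+\bm s)$ is a finite union of rational
cosets of~$\Z^n$, these terms add up to a finite sum of series
$\Psi_f^{(\widehat{\bm s})}(D\bm z)$. By Theorem~\ref{thm:fibred}, this sum lies in
some $\cG_{N,h}$.

For the other terms, let $\bm u_1,\bm u_2,\dots$ be non-zero integral multiples of
the elements of~$V$, and group the $\bm m$ by the first $j$ with
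$\bm u_j\cdot\bm m=0$. Fix a non-empty group, and let the columns of $B$ be a basis
of $\Z^n\cap\bm u_j^\perp$. The group consists of the vectors $B\bm m'$, where
$\bm m'$ runs over a rational coset of $\Z^{n-1}$ subject to
$B^{\mathsf T}\bm v\cdot\bm m'\neq0$ for $\bm v$ in the family
$S,\bm u_1,\dots,\bm u_{j-1}$. These $B^{\mathsf T}\bm v$ are non-zero, since the
group is non-empty. As $B$ is injective, $p$ is admissible for them. The group
therefore contributes a sum of rank $n-1$, evaluated at $B^{\mathsf T}\bm z$. By
induction and the injectivity of~$B$, it lies in some $\cG_{N,h}$. A common
multiple of the finitely many levels completes the proof.
\end{proof}

\subsection{Quasimodularity for all types}

\begin{cor}\label{cor:moments}
In the setting of Theorem~\ref{thm:all}, let $Q$ be a polynomial of degree~$l$.
Then $\sum_{\bm m}Q(\bm m)f_p(\bm m\tau)$, summed over the same range as
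$\Psi^{(\bm s)}_{S,p}$, is quasimodular on $\Gamma(N)$ of mixed weight at most
$\|p\|+l$.
\end{cor}

\begin{proof}
Let $g^{\sigma,\beta}_{k,j}(\tau)$ be the coefficient of $z^j$ in the Laurent
expansion of $g_k^{\sigma,\beta}$ at $z=0$. By~\eqref{eq:twistlaws},
\[
g^{\sigma,\beta}_{k,j}(\gamma\tau)=J^{k+j}\sum_{\nu=0}^k\frac1{\nu!}
\Bigl(\frac{2\pi ic}{J}\Bigr)^{\nu}g^{\sigma',\beta'}_{k-\nu,\,j-\nu}(\tau).
\]
The estimate in the proof of Lemma~\ref{lem:g} also holds for
$|z|=|w|=\frac1{2N}$, so all these coefficients are bounded at $i\infty$. Hence
$g^{\sigma,\beta}_{k,j}$ is quasimodular on $\Gamma(N)$ of weight $k+j$.

Write $\Psi^{(\bm s)}_{S,p}$ in terms of the products~\eqref{eq:products}, and
choose $\bm b\in\R^n$ orthogonal to none of the $\bm u_j$ that occur. Comparing the
coefficients of $t^l$ at $\bm z=t\bm b$ proves the claim for
$Q=(\bm m\cdot\bm b)^l$. These powers span the homogeneous polynomials of
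degree~$l$, and the general case follows by linearity.
\end{proof}

As in~\cite{MvI}, the weight lattice $P$ in~\eqref{eq:FW} is normalized to be dual
to the root lattice, and $(\rho,\alpha)=1$ for simple~$\alpha$. The next result is
\cite[Conjecture~2.8]{MvI}. For equal exponents it gives
\cite[Conjecture~2.7]{MvI}.

\begin{cor}\label{cor:Lie}
Let $\mathfrak g$ be any simple Lie algebra, and let $k_\alpha\equiv\ell\pmod2$ for
all~$\alpha$. Then $F^W_{\mathfrak g,\ell,\mathbf k}$ is quasimodular of mixed
weight at most $\sum_{\alpha\in\Delta_+}(k_\alpha+\ell)$ on a group $\Gamma(N)$
depending only on~$\mathfrak g$.
\end{cor}

\begin{proof}
The functions $H_\alpha(t):=t^\ell\bigl(q^{t/2}/(1-q^t)\bigr)^{k_\alpha}$ are even,
and $H_{-\alpha}=H_\alpha$. Therefore
\[
\prod_{\alpha\in\Delta_+}H_{w\alpha}\bigl((\lambda+\rho,\alpha)\bigr)
=\prod_{\alpha\in\Delta_+}H_\alpha\bigl((w(\lambda+\rho),\alpha)\bigr).
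\]
The weights $w(\lambda+\rho)$ run exactly once through the points of $P$ off the
root hyperplanes. Use the simple roots as coordinates, so that
$\Delta_+\subset\Z^n$ and $P=\Z^n$, and write these weights as $2\bm m$. Since
$q^a/(1-q^{2a})=\frac14\bigl(\xi(a\tau)-\xi(a\tau)^{-1}\bigr)$, the
series~\eqref{eq:FW} is a constant multiple of
\[
\sum_{\substack{\bm m\in\frac12\Z^n\\ \alpha\cdot\bm m\neq0\ (\alpha\in\Delta_+)}}
f_p(\bm m\tau)\prod_{\alpha\in\Delta_+}(\alpha\cdot\bm m)^\ell,
\qquad p:=\prod_{\alpha\in\Delta_+}(X_\alpha-X_\alpha^{-1})^{k_\alpha}.
\]
This $p$ is admissible because $\Delta_+$ spans~$\R^n$. Now apply
Corollary~\ref{cor:moments} to each coset of $\Z^n$ in $\frac12\Z^n$.
\end{proof}

\appendix
\section{Explicit computation for \texorpdfstring{$A_2$}{A2}}

Take $\bm s=\bm0$, and omit $\bm s$, $\sigma$ and $\beta$ from the notation. Put
\[
y(t):=\xi(t)^2-1=-\frac1{\sin^2\pi t}=-\frac1{\pi^2t^2}-\frac13+O(t^2).
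\]
Then $y'=2\pi i\,\xi y$ and $y''=-2\pi^2(3y^2+2y)$. In rank one,
\eqref{eq:reduction} and $g_0=1$ give $\Psi_y=\pi^{-2}g_2+\frac13$.

Now let $S=\{(1,0),(0,1),(1,1)\}$ and $f(\bm x)=y(x_1)y(x_2)y(x_1+x_2)$. For
$\bm v=(0,1)$ and $\bm v=(1,1)$, with the upper and lower sign respectively,
\[
f(\bm x(w))=y(x_1)\,y(w)\,y(x_1\mp w)
=-\frac{y^2}{\pi^2w^2}\pm\frac{2i\,\xi y^2}{\pi w}+3y^3+\frac53y^2+O(w),
\]
where $\xi$ and $y$ on the right are evaluated at~$x_1$. Hence
\eqref{eq:reduction} reads
\begin{align*}
\Psi_f(z_1,z_2)={}&\bigl(\Psi_y(z_2)-2\bigr)
\bigl(\Psi_{y^2}(z_1)+\Psi_{y^2}(z_1-z_2)\bigr)
-3\bigl(\Psi_{y^3}(z_1)+\Psi_{y^3}(z_1-z_2)\bigr)\\
&+\frac{2i}{\pi}\,g_1(z_2)\bigl(\Psi_{\xi y^2}(z_1-z_2)-\Psi_{\xi y^2}(z_1)\bigr).
\end{align*}
Since $g_1=\vartheta'/\vartheta$, this agrees with the formula obtained
in~\cite[Appendix~B]{MvI}.

\end{document}
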